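\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf The combinatorial Yamabe problem on surfaces of positive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge and Xu characterized the existence of circle packing metrics with constant curvature $K_i/r_i^\alpha$ when $\alpha\chi(M)\le 0$. For the geometric exponent $\alpha=2$ this leaves out the sphere and the projective plane. We prove that for every $\alpha>0$, every triangulated closed surface has a tangential circle packing metric of constant curvature, and that this range of $\alpha$ is optimal. For $\alpha>1$ and weights less than $\pi/2$, we give a necessary and sufficient combinatorial condition for every function with the sign of $\chi(M)$ to be a curvature. When moreover $\chi(M)>0$ and the weights are less than $\pi/3$, a function is a curvature if and only if it is positive at more than $\chi(M)$ vertices. We also prove a discrete Hersch inequality. It shows that on every triangulated sphere the tangential combinatorial Ricci flow of Ge and Xu collapses in finite time for almost every initial metric.
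\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Preliminaries}

The uniformization theorem provides a metric of constant curvature on every closed surface, whatever the sign of its Euler characteristic. This paper concerns the corresponding statement for circle packing metrics.

Let $M$ be a closed connected surface and write $\chi=\chi(M)$. Fix a simplicial triangulation $\mathcal T=\{V,E,F\}$ with $N$ vertices and a weight $\Phi:E\to[0,\frac\pi2]$. A circle packing metric is a vector $r\in\R^N_{>0}$. It makes each face a Euclidean triangle with side lengths
\[
l_{ij}=\sqrt{r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij}} .
\]
The case $\Phi\equiv0$ is called tangential. The classical curvature $K_i$ is $2\pi$ minus the sum of the angles at $i$. We put $K_I=\sum_{i\in I}K_i$, so that $K_V=2\pi\chi$.

For $I\subset V$, let $F_I$ be the subcomplex spanned by $I$. Let $Lk(I)$ consist of the pairs $(e,v)$ of an edge and a vertex that span a face, with $v\in I$ and neither end of $e$ in $I$. Set
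\[
f(I)=2\pi\chi(F_I)-\sum_{(e,v)\in Lk(I)}(\pi-\Phi(e)).
\]
In particular $f(\emptyset)=0$ and $f(V)=2\pi\chi$. The possible values of $K$ are known \cite{T,MR,CL}.

\begin{theorem}\label{Thurston}\textbf{(Thurston, Marden--Rodin, Chow--Luo)}
The image of $r\mapsto K(r)$ is
\[
\mathscr Y=\Big\{x\in\R^N\ \Big|\ \sum_{i\in V}x_i=2\pi\chi,\quad \sum_{i\in I}x_i>f(I)\ \text{ for all }\ \emptyset\ne I\subsetneq V\Big\}.
\]
\end{theorem}

Ge and Xu \cite{GX} introduced the $R$-curvature $R_i=K_i/r_i^2$, which scales like the Gauss curvature, and more generally the $\alpha$-curvature $R_{\alpha,i}=K_i/r_i^\alpha$. They studied it with the normalized $\alpha$-Ricci flow
\begin{equation}\label{flow}
\frac{dr_i}{dt}=(R_{\alpha,av}-R_{\alpha,i})r_i,\qquad R_{\alpha,av}=\frac{2\pi\chi}{\sum_j r_j^\alpha}.
\end{equation}
Their main theorem contains the following statement.

\begin{theorem}\label{GeXu}\textbf{(Ge--Xu)}
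Suppose $\alpha\chi\le0$. A metric of constant $\alpha$-curvature is unique up to scaling, and it exists if and only if the flow (\ref{flow}) converges. For $\alpha\chi<0$ this happens exactly when $\mathscr Y$ contains a vector whose entries all have the sign of $\chi$. For $\alpha\chi=0$ it happens exactly when $\frac{2\pi\chi}{N}(1,\dots,1)\in\mathscr Y$.
\end{theorem}

The hypothesis $\alpha\chi\le 0$ makes the Ricci potential convex. The following problems are raised in \cite[Sections 3.6 and 7]{GX}.

\begin{question}\label{Q}
Suppose $\chi>0$ and $\alpha>0$. When is there a metric of constant $\alpha$-curvature? For $\alpha=2$, is the necessary condition $\mathscr Y\cap\R^N_{>0}\neq\emptyset$ sufficient? Which functions that are positive somewhere can be prescribed? Does the flow behave like the smooth Ricci flow once the triangulation is fine enough?
\end{question}

One existence statement in this direction is \cite[Theorem 1.7]{GX}. It assumes $f(I)<0$ for all nonempty proper $I$. Since $f(V\setminus\{a\})=2\pi(\chi-1)$, this assumption is never met when $\chi>0$. The theory has since been extended to inversive distance packings \cite{GX2} and to general discrete conformal structures \cite{XZ1}. Xu and Zheng \cite{XZ2,XZ3} proved theorems of Kazdan--Warner type in settings where the triangulation may change. Their existence results require $\alpha\le0$ when $\chi>0$. To our knowledge, Question \ref{Q} has remained open apart from symmetric examples.

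\subsection{Main results}

For tangential packings no hypothesis on the surface or the triangulation is needed.

\begin{theorem}\label{A}
Let $\Phi\equiv0$. If $\alpha>0$, every triangulated closed surface has a circle packing metric of constant $\alpha$-curvature. If $\chi\ge0$, this holds for every real $\alpha$. On the other hand, there is a triangulated surface that has no such metric for any $\alpha\le0$.
\end{theorem}

For general weights there is an obstruction.

\begin{definition}
Let $D\subset M$ be a closed disk bounded by a cycle of three edges whose weights have sum at least $\pi$. The set of vertices in the interior of $D$, if it is nonempty, is called a \emph{cap}. We denote by $\nu$ the largest number of pairwise disjoint caps.
\end{definition}

\begin{theorem}\label{B}
Let $\alpha>1$, $\Phi<\frac\pi2$ and $N\ge5$. The following statements are equivalent:
\begin{itemize}
\item[(1)] Every function on $V$ that has the sign of $\chi$ at each vertex is the $\alpha$-curvature of a circle packing metric;
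\item[(2)] $\nu\le\max\{\chi,0\}$.
\end{itemize}
In particular, (2) implies that a metric of constant $\alpha$-curvature exists. In the remaining case $N=4$, (1) holds if and only if $\nu\neq3$.
\end{theorem}

The new cases are the sphere, which tolerates two disjoint caps, and the projective plane, which tolerates one. When there are no caps, for instance when $\Phi<\frac\pi3$, we determine all possible curvatures.

\begin{theorem}\label{C}
Let $\chi>0$, $\alpha>1$, $\Phi<\frac\pi2$ and $\nu=0$. Let $h:V\to\R$ be positive at exactly $p$ vertices. Then $h$ is the $\alpha$-curvature of a circle packing metric if and only if $p\ge\chi+1$. If in addition $h$ is a regular value of $r\mapsto R_\alpha$, as almost every $h$ is, then there are at least $\binom{p-1}{\chi}$ such metrics.
\end{theorem}

So the Kazdan--Warner obstruction on the smooth sphere \cite{KW} has no counterpart here. Taking $h\equiv1$, such a sphere has at least $\binom{N-1}{2}$ constant curvature metrics up to scaling, unless one of them is degenerate.

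The bound in Theorem \ref{B} cannot be raised even for constant $R$-curvature, and the condition $\mathscr Y\cap\R^N_{>0}\neq\emptyset$ is not sufficient.

\begin{theorem}\label{D}
Both the sphere and the projective plane have a weighted triangulation with $\Phi\le\frac\pi3$, $\nu=\chi+1$ and $\mathscr Y\cap\R^N_{>0}\neq\emptyset$ that admits no metric of constant $R$-curvature.
\end{theorem}

The smooth normalized Ricci flow on the sphere always converges \cite{Ha,Ch}. No refinement of the triangulation recovers this behavior.

\begin{theorem}\label{E}
Let $\chi>0$, $\alpha>1$ and $\Phi<\frac\pi2$.
\begin{itemize}
\item[(1)] Every solution of (\ref{flow}) either converges to a metric of constant $\alpha$-curvature, or collapses, meaning that $\min_i r_i\to0$ in finite time.
\item[(2)] On any triangulated sphere with $\Phi\equiv0$ and $\alpha\ge2$, the solution collapses for almost every initial metric.
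\end{itemize}
\end{theorem}

We find the metrics as saddle points of a Ricci potential. Detecting critical points through the topology of very low sublevel sets is a familiar strategy in conformal geometry; see Djadli and Malchiodi \cite{DM}. Degree theory has been applied to related discrete problems, namely the Kazdan--Warner equation on a graph \cite{SW} and spherical vertex scalings \cite{LX}. In our problem the low sublevel sets are described by Thurston's function $f$. The main difficulty is that $f$ may vanish, as it always does when $\chi>0$ and $\Phi\equiv0$, so that the usual degeneration argument gives no compactness. The proof of Theorem \ref{E}(2) follows Hersch \cite{He}, and uses the centers of a Koebe packing as test functions, as Spielman and Teng \cite{ST} did for planar graphs.

Section \ref{sec2} studies degenerating metrics. Theorems \ref{B} and \ref{C} are proved in Section \ref{sec3}, Theorems \ref{A} and \ref{D} in Section \ref{sec4}, and Theorem \ref{E} in Section \ref{sec5}. Section \ref{sec6} records what remains open.

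\section{Degeneration of circle packing metrics}\label{sec2}

Put $u_i=\ln r_i$ and $L=(\partial K_i/\partial u_j)$. The matrix $L$ is symmetric, its rows sum to zero, and its off-diagonal entries are nonpositive \cite{CL}. By symmetry there is a function $G$ on $\R^N$ with $\nabla G=K$; this is the potential of \cite{CdV,CL}. The letters $c$ and $C$ denote positive constants.

\subsection{Curvature estimates}

Let $\emptyset\ne I\subsetneq V$. Call a face or an edge \emph{mixed} if it has vertices both in $I$ and outside $I$. For a mixed face $\{ijk\}$ with angles $\theta_i,\theta_j,\theta_k$, put
\[
\delta_{ijk}=\begin{cases}\pi-\Phi_{jk}-\theta_i,& i\in I,\ j,k\notin I,\\ \theta_k,& i,j\in I,\ k\notin I.\end{cases}
\]
The next lemma is a quantitative form of Thurston's inequality $K_I>f(I)$.

\begin{lemma}\label{deficit}
We have $K_I=f(I)+\sum\delta_{ijk}$, where the sum runs over the mixed faces. Each term is positive, and in the two cases respectively
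\begin{equation}\label{lower}
\delta_{ijk}\ge\frac{r_i\cos\Phi_{ij}}{l_{ik}},\qquad \delta_{ijk}\ge\frac{\min\{r_i,r_j\}}{\sqrt{l_{ik}l_{jk}}}.
\end{equation}
If $t=\max_I r/\min_{V\setminus I}r\le1$, then $K_I-f(I)\le C\sqrt t$.
\end{lemma}

\textbf{Proof.}
Let $n_m$ be the number of faces with exactly $m$ vertices in $I$. Then $F_I$ has $(3n_3+n_2)/2$ edges, so $2\pi\chi(F_I)=2\pi|I|-\pi n_3-\pi n_2$. Summing the angles at $I$ face by face gives the identity.

With $c_{ij}=\cos\Phi_{ij}$, the cosine law reads
\begin{equation}\label{cos}
\cos\theta_i=\frac{r_i^2+r_ir_jc_{ij}+r_ir_kc_{ik}-r_jr_kc_{jk}}{l_{ij}l_{ik}}.
\end{equation}
Note that $r_j\le l_{ij}\le r_i+r_j$ for every edge. In the first case this gives
\[
\cos\theta_i-\cos(\pi-\Phi_{jk})\ge\frac{r_i^2+r_ir_jc_{ij}}{l_{ij}l_{ik}}\ge\frac{r_ic_{ij}}{l_{ik}}.
\]
The middle term is positive and the cosine is decreasing and $1$-Lipschitz, so both claims about $\delta_{ijk}$ follow. In the second case $|l_{ik}-l_{jk}|\le\max\{r_i,r_j\}$, whence
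\[
\theta_k^2\,l_{ik}l_{jk}\ge4l_{ik}l_{jk}\sin^2\tfrac{\theta_k}{2}=l_{ij}^2-(l_{ik}-l_{jk})^2\ge\min\{r_i,r_j\}^2 .
\]

Finally, $\cos\theta_i$ is a smooth function of $(r_i/r_j,r_i/r_k)\in[0,1]^2$ with value $-c_{jk}$ at the origin. Likewise $\cos\theta_k$ is a smooth function of $(r_i/r_k,r_j/r_k)\in[0,1]^2$ with value $1$ at the origin. Since $\arccos$ is $\frac12$-H\"older, $\delta_{ijk}\le C\sqrt t$ in both cases. \qed

\medskip
We record three elementary facts.
\begin{itemize}
\item[(a)] $f(I)$ is the sum of the values of $f$ on the components of $F_I$.
\item[(b)] If $F_I$ contains an edge, then some face has exactly two vertices in $I$. Otherwise, crossing edges one at a time, we would find that every face lies in $F_I$.
\item[(c)] $\chi(F_I)+\chi(F_{V\setminus I})=\chi$, because there are as many mixed edges as mixed faces.
\end{itemize}
By (c), $f(V\setminus\{a\})=2\pi(\chi-1)$, and on the sphere
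\begin{equation}\label{pair}
f(V\setminus\{a,b\})=\begin{cases}2\Phi_{ab},&\{ab\}\in E,\\0,&\{ab\}\notin E.\end{cases}
\end{equation}

\begin{definition}
A nonempty proper subset $I\subset V$ is \emph{heavy} if $f(I)\ge0$. It is a \emph{minimal heavy set} if moreover no proper subset of it is heavy.
\end{definition}

Thus $V\setminus J$ is heavy whenever $1\le|J|\le\chi$. By (a), a minimal heavy set spans a connected subcomplex. Such sets satisfy a Harnack inequality.

\begin{lemma}\label{harnack}
Let $B$ be a minimal heavy set, and consider a sequence of metrics.
\begin{itemize}
\item[(1)] If $\emptyset\ne A\subsetneq B$ and $\max_{B\setminus A}r/\min_A r\to0$, then $\liminf K_A>0$.
\item[(2)] If $K_i\to0$ for all $i\in B$, then $\max_B r/\min_B r$ is bounded.
\end{itemize}
\end{lemma}

\textbf{Proof.}
Increasing the radii outside $B$ does not increase $K_A$. So in (1) we may assume $\max_B r/\min_{V\setminus B}r\to0$. Lemma \ref{deficit} then gives
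\[
K_A=K_B-K_{B\setminus A}\to f(B)-f(B\setminus A)>0 .
\]
If (2) fails, pass to a subsequence along which the ratios $r_i/\max_B r$, $i\in B$, converge and at least one limit is zero. The set $A$ of vertices with positive limit contradicts (1). \qed

\medskip
The main estimate uses the following condition, which is automatic when $\Phi<\frac\pi2$:
\begin{equation}\tag{H}\label{H}
\text{every vertex $i$ with $f(\{i\})=0$ lies on an edge of weight less than $\tfrac\pi2$.}
\end{equation}

\begin{lemma}\label{key}
Assume $\chi>0$ and (\ref{H}), and consider a sequence of metrics that is bounded above.
\begin{itemize}
\item[(1)] If $B$ is a minimal heavy set and $\liminf K_i\ge0$ for all $i\in B$, then $\liminf K_B/\max_B r>0$.
\item[(2)] If the sequence converges to a vector with nonempty zero set $I$, and $\liminf K_i\ge0$ for all $i\in I$, then $I$ contains a minimal heavy set.
\end{itemize}
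\end{lemma}

\textbf{Proof.}
(1) We have $K_B>f(B)\ge0$. Suppose $K_B/\max_B r\to0$ along a subsequence. Then $K_B\to0$, so $f(B)=0$ and $K_i\to0$ for all $i\in B$. By Lemma \ref{harnack}(2), $\min_B r\ge c\max_B r$. If $|B|=1$, use (\ref{H}) and the first inequality in (\ref{lower}). If $|B|\ge2$, then $F_B$ contains an edge, and we use (b) and the second inequality. Since the edge lengths are bounded, in both cases $K_B\ge c\min_B r$, a contradiction.

(2) If $I\ne V$, then $f(I)=\lim K_I\ge0$, so $I$ is heavy. If $I=V$, it contains the heavy sets $V\setminus\{a\}$. \qed

\subsection{Heavy sets and caps}

In this subsection $\Phi<\frac\pi2$. Let $B$ be a cap, with disk $D$. Since $\mathcal T$ is simplicial, every edge with both ends in $D$ lies in $D$. Also, every face and every interior edge of $D$ has a vertex in $B$. Hence the interior of $D$ deformation retracts onto $F_B$, which is therefore connected, and each vertex of $\partial D$ has a neighbor in $B$. Moreover $f(B)=\sum_{e\subset\partial D}\Phi(e)-\pi\ge0$. So caps are heavy. The converse below is the classical argument of \cite{T,MR,CL}.

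\begin{lemma}\label{classify}
Every heavy set $I$ with $|V\setminus I|>\chi$ contains a cap.
\end{lemma}

\textbf{Proof.}
By (a) we may assume that $F_I$ is connected. Put $J=V\setminus I$. If $Lk(I)=\emptyset$, then $F_J$ has no edges by (b), and $f(I)=2\pi(\chi-|J|)<0$ by (c). So $Lk(I)\ne\emptyset$, and $f(I)\ge0$ forces $\chi(F_I)\ge1$.

Let $O$ be the union of the open simplices having a vertex in $I$. It is the interior of a compact connected surface with nonempty boundary, and it deformation retracts onto $F_I$. Hence $O$ is an open disk and $\chi(F_I)=1$. The frontier of $O$ is traced by one closed edge path, with one step $e$ for each $(e,v)\in Lk(I)$. Each step contributes more than $\frac\pi2$ to $\sum(\pi-\Phi(e))\le2\pi$, so there are two or three steps.

If there are two, the frontier is a single edge $e$. Since $M\setminus e$ is connected, $O=M\setminus e$, and $|J|=2=\chi$. This is excluded. So the path is a cycle of three edges bounding the disk $\overline O$, and $f(I)\ge0$ says that $I$ is a cap. \qed

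\begin{lemma}\label{dichotomy}
Suppose $\chi>0$ and $N\ge5$.
\begin{itemize}
\item[(1)] If $\nu\le\chi$, there is a set $J$ of $\chi$ vertices such that $V\setminus J$ is a minimal heavy set.
\item[(2)] If $\nu>\chi$, there is a vertex that lies in no minimal heavy set.
\end{itemize}
\end{lemma}

\textbf{Proof.}
A cap is \emph{minimal} if it contains no other cap. Call a cap \emph{essential} unless $M$ is the sphere and the cap has $N-3$ vertices. We claim that if $B$ is an essential minimal cap with disk $D$, then no vertex of $\partial D$ lies in a minimal cap.

Suppose $w\in\partial D$ lies in a minimal cap $B'$ with disk $D'$. The set $B\cup\{w\}$ spans a connected subcomplex, and it is not contained in $B'$ by minimality. Hence $\partial D'$ has a vertex in $B$, and so $\partial D'\subset D$. The connected set $(M\setminus D)\cup\{w\}$ misses $\partial D'$, and therefore lies in the interior of $D'$. On the projective plane this is impossible, since $M\setminus D$ is a M\"obius band. On the sphere, the vertices outside $D$ form a cap contained in $B'\setminus\{w\}$, contrary to minimality. This proves the claim. Since caps are connected, it follows that an essential minimal cap is disjoint from every other minimal cap and is not joined to it by an edge.

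(1) By Lemma \ref{classify} it suffices to find $\chi$ vertices that meet every cap. On the projective plane there is at most one minimal cap, so this is clear. On the sphere, suppose first that there is an essential cap. The vertices on the other side of its boundary form a second one. As $\nu\le2$, there are exactly two essential minimal caps, and we take one vertex from each. If there is no essential cap, we take any two nonadjacent vertices; they exist because $N\ge5$. In both cases the two vertices meet all essential caps. Being nonadjacent, they also meet every cap with $N-3$ vertices.

(2) Any set of at most $\chi$ vertices misses some cap. With Lemma \ref{classify}, this shows that every heavy set contains a cap. So the minimal heavy sets are the minimal caps. Three disjoint caps cannot all have $N-3$ vertices, so there is an essential minimal cap. Take a vertex on its boundary. \qed

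\section{The prescribing curvature problem}\label{sec3}

\subsection{A variational principle}

Adjoin a point $*$ to $V$, put $V^*=V\cup\{*\}$, and extend each $u\in\R^N$ by $u_*=0$. In this subsection $S$ runs over the nonempty proper subsets of $V^*$. Define
\[
d_S(u)=\min_S u-\max_{V^*\setminus S}u,\qquad
e_S=\begin{cases}\mathbf 1_S,&*\notin S,\\-\mathbf 1_{V\setminus S},&*\in S,\end{cases}
\]
and let $\partial_S$ be the derivative along $e_S\in\R^N$. Sorting the values of $u$ gives $u=\sum_S d_S(u)^+e_S$. This is the unique way to write $u$ as a nonnegative combination of vectors $e_S$ whose sets $S$ form a chain. For a real function $s(S)$, its Lov\'asz extension \cite{Lo} is
\[
\hat s(u)=\sum_S d_S(u)^+s(S).
\]

We say that a smooth function $W$ on $\R^N$ has \emph{slopes} $s$ if
\[
|\partial_SW(u)-s(S)|\le Ce^{-c\,d_S(u)}\quad\text{whenever } d_S(u)\ge0 .
\]
In that case $W-\hat s$ is bounded. To see this, travel from $0$ to $u$ by adding the terms $d_S(u)^+e_S$ one at a time. While $te_S$ is being added we have $d_S=t$, so the error is integrable. By Lemma \ref{deficit}, $G$ has slope $-f(I)$ at $S=V^*\setminus I$ for $I\subset V$, and slope $f(V)-f(V\setminus S)$ at $S\subset V$.

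\begin{lemma}\label{morse}
Suppose $W$ has slopes $s$, all nonzero. Let $X$ be the simplicial complex whose vertices are the sets $S$ with $s(S)<0$ and whose simplices are the chains of such sets. Let $b$ be the total dimension of its reduced homology over $\mathbb Z_2$. If $b>0$, then $W$ has a critical point. If all critical points are nondegenerate, there are at least $b$ of them.
\end{lemma}

\textbf{Proof.}
If $|u|$ is large, then some $d_S(u)$ is large. Hence $|\nabla W|\ge c$ outside a compact set. So $W$ satisfies the Palais--Smale condition and its critical set is compact.

For $t>0$ put $Z_t=\{\hat s\le-t\}$ and $U_t=\{W\le-t\}$. Shrink to zero the coefficients of those $e_S$ with $s(S)>0$. This retracts each $Z_t$ onto its intersection with the cone over $X$, which is homeomorphic to $X\times[t,\infty)$. Thus $Z_t\simeq X$, and the inclusions among the $Z_t$ are homotopy equivalences. By the deformation lemma the same is true of the inclusions among the $U_t$ for large $t$. Since
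\[
Z_{t+C}\subset U_t\subset Z_{t-C}\subset U_{t-2C},
\]
the middle inclusion is an isomorphism in homology for large $t$. Therefore $H_k(\R^N,U_t)\cong\widetilde H_{k-1}(X)$. If $W$ had no critical point, $U_t$ would be a deformation retract of $\R^N$, giving $b=0$. The last assertion follows from the Morse inequalities. See \cite{Cha} for these standard tools. \qed

\medskip
The slopes of $G$ may vanish, so we perturb it. A \emph{perturbation} is a smooth function $P$ with bounded gradient, such that each $\partial_SP$ is constant on $\{d_S\ge1\}$ and the constants
\[
\sigma(I)=\sum_{i\in I}\frac{\partial P}{\partial u_i}\quad\text{on }\{d_{V^*\setminus I}\ge1\},\qquad \emptyset\ne I\subset V,
\]
are nonzero. For example, $P=\sum u_i$ has $\sigma(I)=|I|$. Any nonzero values $\sigma(I)$ can be realized: choose $s$ with $s(V^*\setminus I)=-\sigma(I)$, and mollify $\hat s$ with a kernel supported in $\{\max|u_i|<\frac12\}$. Put
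\[
\mathcal Q=\{J\subsetneq V\mid f(V\setminus J)+\eps\sigma(V\setminus J)>0\ \text{for all small }\eps>0\}.
\]

Now let $\alpha>0$, $h:V\to\R$ and $V_+=\{i\mid h_i>0\}$. Fix $t_0$ with $h_ie^{\alpha t_0}\ge8$ on $V_+$, and a level $T\ge t_0$. Fix also $m>9N+\sup_{r,I}|K_I|$. Choose smooth functions $\psi_i$ with $\psi_i(t)=h_ie^{\alpha t}$ for $t\le T$, such that
\begin{itemize}
\item for $i\in V_+$: $\psi_i\ge8$ on $[t_0,\infty)$, and $\psi_i=8$ on $[T+1,\infty)$;
\item for $i\notin V_+$: $\psi_i\le0$ everywhere, and $\psi_i=-m$ on $[T+1,\infty)$.
\end{itemize}
For $\eps\ge 0$ so small that $\eps|\nabla P|\le1$, define
\[
W_\eps(u)=G(u)+\eps P(u)-\sum_i\int_0^{u_i}\psi_i(t)\,dt .
\]
Since $K_i+1<8$, every critical point has $u_i<t_0$ on $V_+$.

\begin{proposition}\label{saddle}
Let $J\subset V_+$ be a maximal member of $\mathcal Q$, and let $z\in V_+\setminus J$. Suppose that all proper subsets of $J\cup\{z\}$ belong to $\mathcal Q$. Then $W_\eps$ has a critical point for all small $\eps>0$. If $q$ different sets $J$ have these properties with the same $z$, and all critical points are nondegenerate, then there are at least $q$ of them.
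\end{proposition}

\textbf{Proof.}
If $S=V^*\setminus I$ and $d_S\ge0$, then $u_i\le-d_S$ on $I$. So the slope of $W_\eps$ at $S$ is $-f(I)-\eps\sigma(I)$, which is nonzero for small $\eps>0$. If $S\subset V$, then $u_i\ge d_S$ on $S$. By the choice of $8$ and $m$, the slope is negative when $S\subset V_+$ and positive otherwise. Thus the vertices of $X$ are the nonempty subsets of $V_+$ and the sets $J'\cup\{*\}$ with $J'\in\mathcal Q$.

In particular all nonempty proper subsets of $J\cup\{z,*\}$ are vertices of $X$. They span the barycentric subdivision of the boundary of a simplex, a sphere $\Sigma_J$ of dimension $|J|$. Take a chain that starts with a singleton, grows by one element at a time, and ends with $J\cup\{*\}$. It is a top simplex of $\Sigma_J$. Since $J$ is maximal in $\mathcal Q$, this simplex is not a face of any larger simplex of $X$, and it lies in none of the other spheres $\Sigma_{J'}$. Hence the classes $[\Sigma_J]$ are linearly independent in reduced homology. Apply Lemma \ref{morse}. \qed

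\subsection{Existence and nonexistence}

The next two results allow weights equal to $\frac\pi2$.

\begin{theorem}\label{exist}
Assume $\chi>0$, $\alpha>1$ and (\ref{H}). Suppose $|V_+|>\chi$, and suppose that $V\setminus J$ is a minimal heavy set for some $J\subset V_+$ with $|J|=\chi$. Then $h$ is the $\alpha$-curvature of a circle packing metric. If $q$ such sets $J$ avoid a fixed vertex of $V_+$, and $h$ is a regular value of $r\mapsto R_\alpha$, then there are at least $q$ such metrics.
\end{theorem}

\textbf{Proof.}
Take $P=\sum u_i$ and $z\in V_+\setminus J$. Then $\mathcal Q$ consists of $\emptyset$ and the complements of the heavy sets. It contains all sets of at most $\chi$ vertices, and $J$ is maximal in it. So Proposition \ref{saddle} applies.

\emph{Upper bound.} The metrics with $u_i\le t_0$ on $V_+$ and $K_i\le0$ off $V_+$ are uniformly bounded above. Otherwise there is a sequence of them and a nonempty set $A$ such that $r_i\to\infty$ on $A$ while the other radii stay bounded. Then $A\subset V\setminus V_+\subsetneq V\setminus J$ and $K_A\le0$, contrary to Lemma \ref{harnack}(1). Choose $T$ larger than the resulting bound for $u$. For small $\eps\ge0$, the critical points of $W_\eps$ are then exactly the solutions of
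\begin{equation}\label{perturbed}
K_i+\eps=h_ir_i^\alpha,\qquad i\in V.
\end{equation}

\emph{Lower bound.} Consider solutions of (\ref{perturbed}) with $0\le\eps_n\to0$, and pass to a convergent subsequence. Suppose the limit has a nonempty zero set $I$. Then $K_i\to0$ on $I$. By Lemma \ref{key}, $I$ contains a minimal heavy set $B$, and for large $n$
\begin{equation}\label{contra}
c\max_B r\le K_B\le C(\max_B r)^\alpha .
\end{equation}
This is impossible, because $\alpha>1$ and $\max_B r\to0$. So the limit is a metric, and its $\alpha$-curvature is $h$.

If $h$ is a regular value, the critical points of $W_0$ are nondegenerate, and by the compactness just proved they are finite in number. The same compactness and the implicit function theorem show that for small $\eps$, the critical points of $W_\eps$ are nondegenerate and equal in number to those of $W_0$. Proposition \ref{saddle} gives the count. \qed

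\begin{theorem}\label{nonexist}
Assume $\chi>0$, $\alpha>1$ and (\ref{H}). Suppose that the vertex $w$ lies in no minimal heavy set. If $h_i=1$ for $i\ne w$ and $h_w$ is large enough, then $h$ is not an $\alpha$-curvature.
\end{theorem}

\textbf{Proof.}
Otherwise take solutions with $h_w\to\infty$. Since $0<K_i<2\pi$, the radii are bounded and $r_w\to0$. Pass to a convergent subsequence. By Lemma \ref{key}(2), the zero set of the limit contains a minimal heavy set $B$. As $w\notin B$, we have $K_B=\sum_B r_i^\alpha$. Lemma \ref{key}(1) gives the contradiction (\ref{contra}) again. \qed

\medskip
\textbf{Proof of Theorem \ref{B}.}
For $\chi>0$ and $N\ge5$, combine Lemma \ref{dichotomy} with Theorems \ref{exist} and \ref{nonexist}.

Let $N=4$, so that each cap is a single vertex. If $\nu\le2$, apply Theorem \ref{exist} to a pair $J$ containing all caps. If $\nu=3$, the minimal heavy sets are the three caps, and Theorem \ref{nonexist} applies. If $\nu=4$, all nonempty proper subsets are heavy. Proposition \ref{saddle} then applies with $P=\sum u_i$ and $|J|=3$. The upper bound holds because $V_+=V$, and the lower bound is the one proved above.

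Finally let $\chi\le0$. A cap $B$ has $K_B>0$ for every metric, so (1) implies (2). Conversely, if $\nu=0$, then $f(I)<0$ for all nonempty proper $I$ by Lemma \ref{classify}. For $\chi=0$ this says that $0\in\mathscr Y$. For $\chi<0$, the slopes of $G$ at the sets containing $*$ are all positive, so
\[
G(u)\ge c\max_i u_i^--C\max_i u_i^+-C .
\]
If $h<0$, the function $G-\frac1\alpha\sum h_ie^{\alpha u_i}$ therefore attains its minimum, and there $R_\alpha=h$. This paragraph is valid for all $\alpha>0$. \qed

\medskip
\textbf{Proof of Theorem \ref{C}.}
Since $K_i<2\pi$ and $K_V=2\pi\chi$, the condition $p\ge\chi+1$ is necessary. By Lemma \ref{classify}, $V\setminus J$ is a minimal heavy set whenever $|J|=\chi$. So Theorem \ref{exist} applies with $q=\binom{p-1}{\chi}$. Almost every $h$ is a regular value by Sard's theorem. \qed

\section{Existence of constant curvature metrics}\label{sec4}

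\subsection{Tangential circle packings}

Let $\Phi\equiv0$. There are no caps, so the heavy sets are exactly the sets $V\setminus J$ with $1\le|J|\le\chi$. For $\alpha\le1$ the estimate (\ref{contra}) is no longer contradictory, and we need a different perturbation.

\begin{proposition}\label{small}
If $\Phi\equiv0$, $\chi>0$ and $0<\alpha\le1$, there is a metric with $R_\alpha\equiv1$.
\end{proposition}

\textbf{Proof.}
Put $\sigma(I)=1$ if $M$ is the sphere, $\alpha>\frac12$ and $V\setminus I$ is an edge. Put $\sigma(I)=-1$ in all other cases. On the projective plane $\mathcal Q=\{\emptyset\}$. On the sphere $\mathcal Q$ consists of $\emptyset$, the vertices and, if $\alpha>\frac12$, the edges. Proposition \ref{saddle} applies to $h\equiv1$, with $J\cup\{z\}$ a vertex, an edge or a face respectively. We obtain a sequence $0<\eps_n\to0$ and bounded solutions of
\[
K_i+\eps_n\frac{\partial P}{\partial u_i}=r_i^\alpha .
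\]
We may assume that they converge. It suffices to show that the zero set $I$ of the limit is empty.

Suppose it is not. We have $I\ne V$ because $\sum r_i^\alpha\to2\pi\chi$. Also $f(I)=\lim K_I=0$, so $A=V\setminus I$ has exactly $\chi$ elements. For large $n$,
\begin{equation}\label{sign}
\sum_{i\in I}r_i^\alpha-K_I=\eps_n\sigma(I).
\end{equation}
Moreover $K_I=\sum_{a\in A}(2\pi-K_a)$ is the sum of all angles at the vertices of $A$. Hence, for $a\in A$, we have $K_a\to2\pi$ and $r_a\to\lambda:=(2\pi)^{1/\alpha}$. By (\ref{cos}), the angle at $a$ in a face $\{ajk\}$ satisfies
\[
\sin^2\frac{\theta_a}2=\frac{r_jr_k}{(r_a+r_j)(r_a+r_k)} .
\]
If $j,k\in I$, then $\theta_a\le(1+o(1))(r_j+r_k)/\lambda$. If $j\in A$ and $k\in I$, then $\theta_a=(1+o(1))\sqrt{2r_k/\lambda}$.

Suppose $A$ is not an edge. Since $|A|\le2$ and $\lambda\ge2\pi$,
\[
K_I\le\frac{4+o(1)}{\lambda}\sum_{i\in I}r_i<\sum_{i\in I}r_i^\alpha .
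\]
This contradicts (\ref{sign}), as $\sigma(I)=-1$.

Suppose $A$ is an edge, and let $k\ne k'$ be the vertices opposite to it. Then
\[
K_I=(2+o(1))\sqrt{2/\lambda}\,\big(\sqrt{r_k}+\sqrt{r_{k'}}\big)+O(\max_I r).
\]
If $\alpha\le\frac12$, then $\lambda\ge4\pi^2$ and $2\sqrt{2/\lambda}<1$. So $K_I<\sum_I r_i^\alpha$, again contradicting (\ref{sign}). If $\alpha>\frac12$, apply Lemma \ref{harnack}(2) to the minimal heavy set $I$. It gives $K_I\ge c\sqrt{\max_I r}>\sum_I r_i^\alpha$, which contradicts (\ref{sign}) because now $\sigma(I)=1$. \qed

\medskip
\textbf{Proof of Theorem \ref{A}.}
Let $\alpha>0$. For $\chi>0$ use Theorem \ref{C} and Proposition \ref{small}. For $\chi\le0$ use the last paragraph of the proof of Theorem \ref{B}.

If $\chi=0$, a flat metric serves for all $\alpha$. If $\chi>0$, then $f(I)\le0$ for all proper $I$, except that $f(V\setminus\{a\})=2\pi$ on the sphere. So $\frac{2\pi\chi}N(1,\dots,1)\in\mathscr Y$, and Theorem \ref{GeXu} covers $\alpha\le0$.

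For the last assertion, take a triangulation whose edge graph is the complete graph on $12$ vertices \cite{Ri}. It has $\chi=-10$. Choose six faces that together contain all the vertices, and subdivide each of them by a new vertex of degree three. Now $N=18$. Suppose that $K_i=-c\,r_i^\alpha$ for all $i$, with $\alpha\le0$.

A new vertex $v$ has $K_v>-\pi$. Its radius is smaller than that of each neighbor $j$. Indeed, if $r_v\ge r_j$, then the angles at $v$ in the two faces containing $\{vj\}$ are acute, which gives $K_v>0$. Hence $K_j\ge K_v>-\pi$. Every old vertex has a new neighbor, so $-20\pi=K_V>-18\pi$, a contradiction. \qed

\subsection{Examples with many caps}

\textbf{Proof of Theorem \ref{D}.}
Start with the tetrahedron, or with the six-vertex triangulation of the projective plane. Subdivide $\chi+1$ faces by new vertices of degree three. Give the old edges weight $\frac\pi3$ and the new edges weight $0$. Each new vertex is a cap, and every cap contains a new vertex, so $\nu=\chi+1$.

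Let the old radii be $1$ and let the new radii tend to $0$. The curvature at an old vertex tends to its value before the subdivision, which is $\pi$ or $\frac\pi3$. The curvature at a new vertex is positive by Lemma \ref{deficit}. So $\mathscr Y\cap\R^N_{>0}\ne\emptyset$.

Suppose $r$ has constant $R$-curvature. Let $v$ be a new vertex of least radius, and scale so that $r_v=1$. Let $x>0$ be such that $x^2$ is the mean of $r_j^2$ over the three neighbors of $v$. Then
\[
K_v=\frac{2\pi\chi}{\sum r_i^2}\le\frac{2\pi\chi}{\chi+1+3x^2}\le\frac{4\pi}{3(1+x^2)} .
\]
Put $y_j=r_j/(1+r_j)$. By (\ref{cos}), the angle at $v$ in $\{vjk\}$ satisfies $\sin\frac{\theta_v}2=\frac{\sqrt3}2\sqrt{y_jy_k}$. Convexity of $\arcsin$ gives $\theta_v\le\frac{2\pi}3\sqrt{y_jy_k}\le\frac\pi3(y_j+y_k)$. Since $t/(1+t)$ is increasing and concave,
\[
K_v\ge2\pi-\frac{2\pi}3\sum_j y_j\ge\frac{2\pi}{1+x}.
\]
Together these give $3x^2-2x+1\le0$, which is false for every real $x$. \qed

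\begin{remark}
If the weight of the old edges is any number less than $\frac\pi3$, then a metric of constant $R$-curvature exists by Theorem \ref{C}.
\end{remark}

For general $\alpha$, statement (1) of Theorem \ref{B} cannot be weakened to the existence of a constant curvature metric.

\begin{example}\label{large}
Subdivide all four faces of the tetrahedron. Give the old edges weight $\frac\pi3$ and the new edges a common weight in $(\frac\pi3,\frac\pi2)$. Then $\nu\ge4$. Let the new radii be $1$ and the old radii be $x$, so that $K_{old}+K_{new}=\pi$. At $x=1$ the new edges are shorter than the old ones, so $K_{new}<\pi$. Hence $K_{old}>0$ at some $x_1<1$, and there $K_{old}>x_1^\alpha K_{new}$ for all large $\alpha$. As $x\to0$, $K_{old}\to-\pi$. So for large $\alpha$ some $x$ satisfies $K_{old}=x^\alpha K_{new}$, and this metric has constant $\alpha$-curvature.
\end{example}

\section{The combinatorial Ricci flow}\label{sec5}

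\subsection{Convergence or collapse}

\textbf{Proof of Theorem \ref{E}(1).}
The flow preserves $\sum r_i^\alpha$. So the radii are bounded, and $\mu=R_{\alpha,av}$ is a positive constant. If the maximal time is finite, then $\min r_i\to0$. Assume now that the solution exists for all time. As in \cite[Section 5]{GX},
\[
\frac{dR_{\alpha,i}}{dt}=\frac1{r_i^\alpha}\sum_{j\ne i}(-L_{ij})(R_{\alpha,j}-R_{\alpha,i})+\alpha R_{\alpha,i}(R_{\alpha,i}-\mu).
\]
At a minimum of $R_\alpha$ the right side is at least $-\alpha\mu R_{\alpha,i}$. Hence $R_{\alpha,i}\ge-Ce^{-\alpha\mu t}$, and $\liminf_{t\to\infty}K_i\ge0$ for all $i$.

Let $B$ be a minimal heavy set and put $a(t)=\sum_B r_i^\alpha$. By Lemma \ref{key}(1), for all large $t$,
\[
a'=\alpha(\mu a-K_B)\le\alpha\mu a-c\,a^{1/\alpha}.
\]
Since $\frac1\alpha<1$, a sufficiently small value of $a$ at such a time would force $a$ to vanish in finite time. So $a$ is bounded below by a positive constant, for every $B$. By Lemma \ref{key}(2), the solution stays in a compact subset of $\R^N_{>0}$.

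The solution is a negative gradient trajectory of $G-\frac\mu\alpha\sum e^{\alpha u_i}$ for the Riemannian metric $\sum r_i^\alpha du_i^2$, and both are real analytic. By \L ojasiewicz's theorem \cite{Lj}, a precompact trajectory of an analytic gradient flow converges to a critical point. There $R_\alpha\equiv\mu$. \qed

\subsection{A discrete Hersch inequality}

From now on $\Phi\equiv0$. In a face $\{ijk\}$ with inradius $\rho$ we have $\tan\frac{\theta_i}2=\rho/r_i$ and $\rho^2=r_ir_jr_k/(r_i+r_j+r_k)$. Differentiating gives $\partial\theta_i/\partial u_j=\rho/l_{ij}$. So $x^TLx$ is the sum over all faces of
\[
Q_{ijk}(x)=\frac\rho{l_{ij}}(x_i-x_j)^2+\frac\rho{l_{jk}}(x_j-x_k)^2+\frac\rho{l_{ki}}(x_k-x_i)^2 .
\]
Place the face in the plane, with vertices $p_i,p_j,p_k$. Let $\Omega$ be the interstice, that is, the part of the face outside the three disks. Let $\gamma_v$ be the arc of $\partial\Omega$ centered at $p_v$; its length is $r_v\theta_v$. The next lemma compares $Q_{ijk}$ with a Dirichlet integral, with no loss in the constant.

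\begin{lemma}\label{robin}
For all real $x_i,x_j,x_k$ and every smooth function $g$ on the plane,
\[
Q_{ijk}(x)\le\mathcal E(g):=\int_\Omega|\nabla g|^2+\sum_{v\in\{i,j,k\}}\frac1{r_v}\int_{\gamma_v}(g-x_v)^2\,ds .
\]
\end{lemma}

\textbf{Proof.}
Let $\ell$ be the affine function with $\ell(p_v)=x_v$. On $\gamma_v$ the outer normal $n$ of $\Omega$ points toward $p_v$, so $\partial_n\ell=(x_v-\ell)/r_v$. By Green's formula, for any smooth $\eta$,
\[
\int_\Omega\nabla\ell\cdot\nabla\eta+\sum_v\frac1{r_v}\int_{\gamma_v}(\ell-x_v)\eta\,ds=0 .
\]
Taking $\eta=g-\ell$ shows that $\mathcal E(g)\ge\mathcal E(\ell)$. Taking $\eta=\ell$ gives
\[
\mathcal E(\ell)=\sum_v x_v\int_{\gamma_v}\partial_n\ell\,ds .
\]
The flux of the constant field $\nabla\ell$ through $\gamma_i$ equals its flux through the two segments joining the incenter to the ends of $\gamma_i$. These segments have length $\rho$ and are perpendicular to the edges. So the flux is $\rho(x_i-x_j)/l_{ij}+\rho(x_i-x_k)/l_{ik}$, and $\mathcal E(\ell)=Q_{ijk}(x)$. \qed

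\begin{theorem}\label{hersch}
Let $M$ be the sphere and $\Phi\equiv0$. If a metric has $K_i>0$ for all $i$, then there is $x\in\R^N$ with
\[
\sum_iK_ix_i=0,\qquad x^TLx<2\sum_iK_ix_i^2 .
\]
\end{theorem}

\textbf{Proof.}
By Koebe's theorem \cite{Ko,T}, there are closed round disks $D_i$ on the unit sphere $\mathbb S^2\subset\R^3$ with disjoint interiors, tangent exactly when $\{ij\}\in E$. Their complement consists of one triangular interstice for each face. Let $y_i\in\mathbb S^2$ be the center of $D_i$ and $\beta_i$ its angular radius.

\emph{Step 1. After a M\"obius transformation, $\sum K_iy_i=0$.} For $|\xi|<1$ apply the M\"obius transformation
\[
T_\xi(y)=\xi+\frac{1-|\xi|^2}{|y+\xi|^2}(y+\xi)
\]
to the disks, and let $Z(\xi)=\sum K_iy_i(\xi)$ be formed from the new centers. By Brouwer's theorem it suffices to show that $\langle Z(\xi),\xi\rangle>0$ when $|\xi|$ is close to $1$.

Let $\xi_n\to\zeta\in\mathbb S^2$, and pass to a subsequence along which the centers and radii converge to $\bar y_i$ and $\bar\beta_i$. We have $T_{\xi_n}\to\zeta$ locally uniformly away from $-\zeta$. So every limit circle passes through $\zeta$, that is, $\langle\bar y_i,\zeta\rangle=\cos\bar\beta_i$. At most two of the disks contain $-\zeta$, and all others have $\bar\beta_i=0$. If every $\cos\bar\beta_i\ge0$, it follows that $\sum K_i\cos\bar\beta_i>0$. Otherwise $\cos\bar\beta_j=-c<0$ for some $j$. Disjointness gives $\bar\beta_i+\bar\beta_j\le\pi$, so $\cos\bar\beta_i\ge c$ for $i\ne j$. Then $\sum K_i\cos\bar\beta_i\ge c(4\pi-2K_j)>0$. This completes Step 1.

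\emph{Step 2. The estimate.} Three mutually tangent circles are determined by their points of tangency. So for each face there is a M\"obius map $g$ from the extended plane to $\mathbb S^2$, possibly reversing orientation, that takes $\Omega$ onto the corresponding spherical interstice $\Omega'$ and each $\gamma_v$ into $\partial D_v$. By conformality $\int_\Omega|\nabla g|^2=2\,\mathrm{Area}(\Omega')$. On $\gamma_v$ we have $|g-y_v|^2=2(1-\cos\beta_v)$.

Let $x^1,x^2,x^3\in\R^N$ be the three coordinates of $(y_i)$. Apply Lemma \ref{robin} to each coordinate and sum over the faces. The disk $D_i$ has area $2\pi(1-\cos\beta_i)$, and the angles at $i$ add up to $2\pi-K_i$. Therefore
\begin{align*}
\sum_{k=1}^3(x^k)^TLx^k&\le2\Big(4\pi-2\pi\sum_i(1-\cos\beta_i)\Big)+2\sum_i(2\pi-K_i)(1-\cos\beta_i)\\
&=8\pi-2\sum_iK_i(1-\cos\beta_i)<8\pi=2\sum_{k=1}^3\sum_iK_i(x_i^k)^2 .
\end{align*}
One of the $x^k$ is the required vector. \qed

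\begin{remark}
In the notation of \cite{GX}, Theorem \ref{hersch} says that every tangential metric of constant $R$-curvature on the sphere has $\lambda_1(-\Delta)<R_{av}$. So the condition $\lambda_1(-\Delta)>R_{av}$ for local convergence in \cite[Section 3.4]{GX} never holds in this case.
\end{remark}

\textbf{Proof of Theorem \ref{E}(2).}
Restrict the flow to an invariant hypersurface $\sum r_i^\alpha=\mathrm{const}$. At an equilibrium $K_i=\mu r_i^\alpha>0$. In the coordinates $u$, the tangent space there is $\{x\mid\sum K_ix_i=0\}$, and the linearized flow is
\[
\dot x_i=\mu\big(\alpha x_i-K_i^{-1}(Lx)_i\big).
\]
This operator is self-adjoint for the inner product $\sum K_ix_ix_i'$. Since $\alpha\ge2$, Theorem \ref{hersch} shows that it has a positive eigenvalue on the tangent space.

By the center-stable manifold theorem \cite[Theorem III.7]{Sh}, the equilibrium has a neighborhood $U$ such that the points whose forward orbits stay in $U$ lie in a $C^1$ submanifold of positive codimension. Countably many such neighborhoods cover all equilibria. A convergent orbit lies in one of the corresponding submanifolds at some integer time $n$, and the time-$n$ map is a diffeomorphism from its domain onto its image. So the initial values of convergent orbits form a null set. Part (1) completes the proof. \qed

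\section{Some questions}\label{sec6}

\begin{enumerate}
\item When $\nu>\chi>0$, Theorem \ref{B} produces a positive function that is not a curvature, but it does not decide whether the constants are curvatures. Theorem \ref{D} and Example \ref{large} show that both outcomes occur. Is it true for $\alpha=2$, $\Phi<\frac\pi2$ and $N\ge5$ that a constant curvature metric exists only if $\nu\le\chi$?
\item If the weight $\frac\pi2$ is allowed, cycles of four edges also bound heavy sets. Theorems \ref{exist} and \ref{nonexist} still hold under (\ref{H}), but they no longer cover every case. What is the exact criterion?
\item Does the lower bound $\binom{p-1}\chi$ in Theorem \ref{C} hold for critical values too? This would show that the tangential metric of constant $R$-curvature on a sphere is never unique.
\item Does Theorem \ref{hersch} extend to nonzero weights?
\end{enumerate}

\end{document}
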